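\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cp}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spectra of Riemann-Stieltjes operators]{Spectra of Riemann-Stieltjes operators and invertibility of Toeplitz operators on Dirichlet and $F(p,q,s)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an analytic function $g$ on the unit disk, let $J_gf(z)=\int_0^zfg'$. We find the spectrum of every bounded operator $J_g$ on the Dirichlet space, the Bloch space, $BMOA$, the $Q_s$ spaces and, more generally, on every space $F(p,q,s)$ outside the critical range $p>2$, $q+s=p-1$, $s<1$. On Dirichlet spaces the resolvent set is described by a one-sided John--Nirenberg inequality for capacity, or equivalently by a testing condition on Carleson boxes. As applications, we identify the sets that occur as spectra, and we prove a Widom--Devinatz theorem for Toeplitz operators on the weighted Dirichlet spaces $D^p_t$ with $p>1$ and $p-2<t<p-1$.
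\end{abstract}
\maketitle

\section{Introduction}

The Riemann-Stieltjes operator
$$
J_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta
$$
entered function theory with Pommerenke's proof of the analytic John--Nirenberg inequality \cite{po}. That proof is already a spectral argument. The solution of $f-\lambda^{-1}J_gf=1$ is a multiple of $e^{g/\lambda}$, so this exponential belongs to a given space whenever $\lambda$ is outside the spectrum of $J_g$ on that space. Boundedness of $J_g$ is by now well understood. On the spaces $F(p,q,s)$ it was characterized for a large range of parameters by Pau and Zhao \cite{pz}, and the cases they left open were settled by Cao, Li, Zhou and Zhu \cite{clzz}; see also Hu and Zhou \cite{hz}.

Much less is known about the spectrum. For arbitrary symbols it was described by Aleman and Constantin \cite{ac} on Bergman spaces, in terms of B\'ekoll\'e--Bonami weights (see also \cite{apr,pr}), by Aleman and Pel\'aez \cite{ap} on Hardy spaces, in terms of $A_\infty$ weights, and by Malman \cite{ma} on growth spaces. In all these spaces the norm of $f$ depends only on $|f|$. For the Dirichlet spaces, the Bloch space or $BMOA$ we know only of results for special symbols, such as those with rational derivative \cite{ape}. The purpose of this paper is to treat arbitrary symbols on these spaces.

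We begin with the spaces. Let $D$ be the unit disk, $dA$ its normalized area measure, and $H(D)$ the set of analytic functions on $D$. For $p>0$, $q>-2$ and $s\ge0$, the space $F(p,q,s)$ of Zhao \cite{zh} is defined by the finiteness of
$$
\|f\|^p=|f(0)|^p+\sup_{a\in D}\int_D|f'(z)|^p(1-|z|^2)^q\Big(1-\Big|\frac{a-z}{1-\bar az}\Big|^2\Big)^s dA(z).
$$
For $s=0$ this is the weighted Dirichlet space $D^p_q$. As in \cite{pz} we put $q=p\alpha-2$ with $\alpha>0$, and we assume $s+p\alpha>1$, since otherwise the space is trivial. Throughout the paper,
$$
\gamma=s+p(\alpha-1),\qquad X=F(p,p\alpha-2,s),\qquad Y=D^p_{p+\gamma-2}.
$$
Thus $p+\gamma>1$ and $X\subset Y$, with equality if $s=0$. The classical Dirichlet space is $Y$ with $p=2$ and $\gamma=0$, and $Y$ is a weighted Bergman space if $\gamma>1$. For $p=2$ and $\alpha=1$ we have $X=Q_s$, which is $BMOA$ if $s=1$ and the Bloch space if $s>1$. The spectrum $\sigma(J_g|X)$ is the set of $\lambda$ for which $\lambda-J_g$ is not a bijection of $X$. It always contains $0$.

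Our description uses two measurements of how fast a function increases towards the boundary. Let $\T$ be the family of dyadic arcs of $\partial D$, with root $o=\partial D$ and with lengths normalized by $|o|=1$. If $\zeta_I$ is the midpoint of $I\in\T$, put $z_I=(1-|I|)\zeta_I$. For a real function $u$ on $D$ we write $u(I)=u(z_I)$.

The first measurement is pointwise. Let $G(I)=\log_2(2/|I|)$ if $\alpha=1$ and $G(I)=|I|^{1-\alpha}$ if $\alpha>1$. We define $\beta(u)$ as the infimum of those $a>0$ for which there is a constant $C$ with
$$
u(J)-u(I)\le a\log\frac{G(J)}{G(I)}+C,\qquad J\subset I,\quad I,J\in\T.
$$
The second involves the dyadic Bessel capacity. For $E\subset\T$, $\gamma\ge0$ and $\gamma\ne1$, let
\begin{equation}\label{cap}
\cp(E)=\inf\Big\{\sum_{J\in\T}\phi(J)^p|J|^\gamma:\ \phi\ge0,\ \sum_{J\supset I}\phi(J)\ge1\text{ for all }I\in E\Big\}.
\end{equation}
For $\gamma=1$ let $\cp(E)$ be the length of the union of the arcs in $E$, which agrees with \eqref{cap} when $p\le1$. Put
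$$
E_t=\{J\in\T:\ u(J)\ge u(I)+t\text{ for some }I\in E\text{ with }I\supset J\}.
$$
We define $\kappa(u)=\kappa_{p,\gamma}(u)$ as the infimum of those $a>0$ for which there is a constant $C$ with
$$
\cp(E_t)\le Ce^{-pt/a}\cp(E),\qquad E\subset\T,\quad t\ge0 .
$$
This is a one-sided John--Nirenberg inequality for capacity.

Our main result, contained in Theorems \ref{mob} and \ref{main}, covers all parameters except
\begin{equation}\label{exc}
\alpha>1,\qquad\gamma=1,\qquad p>2 .
\end{equation}
Let $J_g$ be bounded on $X$. If $\alpha<1$, its spectrum is $\{0\}$. If $\alpha\ge1$ and we are not in the case \eqref{exc}, then
\begin{equation}\label{formula}
\sigma(J_g|X)=\{0\}\cup\{\lambda\ne0:\ \tau(\Re(g/\lambda))\ge1\},
\end{equation}
where
$$
\tau=\begin{cases}\kappa,& s=0,\\ \beta,& s>0,\ \alpha=1,\\ \max(\kappa,\beta),& s>0,\ \alpha>1.\end{cases}
$$

On a Dirichlet space the problem is a Carleson embedding with the nonradial weight $|e^{g/\lambda}|^p$. Arcozzi, Rochberg and Sawyer \cite{ars} reduced such embeddings to a tree for weights that satisfy a duality assumption. Our weights need not satisfy it: when $\gamma>0$, every power $|1-z|^N$ with $N>0$ arises from a point of the resolvent set. The main step, Proposition \ref{key}, obtains the tree inequality without that assumption. It uses the fact that wherever the weight oscillates, the measure to be embedded is large.

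Section 2 collects the tools. The M\"obius invariant spaces with $s>0$ are treated in Section 3, and the Dirichlet spaces and the case $\alpha>1$ in Section 4. In Section 5 we determine which sets are spectra. In Section 6 we apply \eqref{formula} to characterize the invertible and the Fredholm Toeplitz operators on weighted Dirichlet spaces. The case \eqref{exc}, which we do not settle, is discussed in Section 7.

\section{Preliminary results}

Constants $C,c>0$ may depend on the parameters and on $g$, and $p'=p/(p-1)$. For $p<1$ the space $X$ is a $p$-Banach space, so the open mapping theorem and Neumann series remain available. In particular, for all $p$ the spectrum is compact and its boundary consists of approximate eigenvalues.

The letters $I,J,K,P$ denote dyadic arcs, $\hat I$ is the parent of $I$, and $I^{(m)}$ is its $m$-th ancestor. Let
$$
S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad Q(I)=\{z\in S(I):|z|<1-|I|/2\}.
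$$
The sets $Q(I)$ partition $D$, and $z_I$ lies in the closure of $Q(\hat I)$. Put
$$
k_I(z)=\frac{|I|}{1-\bar z_Iz},\qquad d(I,K)=|1-\bar z_Iz_K|\approx|I|+|K|+\operatorname{dist}(I,K).
$$
Then $|k_I|\le1$ and $\Re k_I>0$ on $D$, $\Re k_I\ge c$ on $S(I)$, and $|k_I|\approx|I|/d(I,K)$ on $Q(K)$.

For functions $\phi$ and $W\ge0$ on $\T$ let
$$
\|\phi\|_{W,s}^p=\sup_I|I|^{-s}\sum_{J\subset I}|\phi(J)|^pW(J),\qquad\|\phi\|_W=\|\phi\|_{W,0}.
$$
We reserve the letter $V$ for the weight $V(J)=|J|^\gamma$. For $f\in H(D)$ let
$$
f^*(I)=\sup_{Q(I)}|f|,\qquad\nabla f(I)=\sup_{z\in Q(I)}(1-|z|^2)|f'(z)|.
$$
Subharmonicity and the description of $X$ by Carleson boxes \cite[Lemma 2.2]{pz} give
$$
\|f\|_X\approx|f(0)|+\|\nabla f\|_{V,s},\qquad\|f\|_Y\approx|f(0)|+\|\nabla f\|_V .
$$
Integrating $f'$ we get
\begin{equation}\label{chain}
|f(z)-f(z_I)|\le C\sum_{K\subset J\subset I}\nabla f(J),\qquad z\in\overline{Q(K)},\ K\subset I.
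\end{equation}
Hence, for $\alpha\ge1$,
\begin{equation}\label{growth}
\nabla f(I)\le C|I|^{1-\alpha}\|f\|_X,\qquad f^*(I)\le CG(I)\|f\|_X .
\end{equation}
A Bloch function $g$ is Lipschitz in the hyperbolic metric. So it has bounded oscillation on the sets $Q(I)$, and
\begin{equation}\label{bloch}
|g(z_I)-g(z_K)|\le C+C\log\frac{d(I,K)^2}{|I||K|}.
\end{equation}

We shall use three operators on $\T$:
$$
\HH\phi(K)=\sum_{J\supset K}\phi(J),\qquad\HH^\flat\phi(K)=\sum_{J\supset K}\frac{|K|}{|J|}\phi(J),\qquad\HH_u\phi=e^u\HH(e^{-u}\phi).
$$
For $\nu\ge0$ on $\T$ let $\bar\nu(I)=\sum_{K\subset I}\nu(K)$. We call $(\nu,W)$ a \emph{Hardy pair} if $\|\HH\phi\|_\nu\le\Lambda\|\phi\|_W$ for some $\Lambda<\infty$ and all $\phi\ge0$. The next result is \cite[Theorem 3]{ars}. It is the dual form of the dyadic Carleson embedding theorem, and in that form the value $W=\infty$ is allowed.

\begin{lemma}\label{ars}
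Let $p>1$ and $W>0$. Then $(\nu,W)$ is a Hardy pair if and only if, for some $A$,
$$
\sum_{J\subset I}\bar\nu(J)^{p'}W(J)^{1-p'}\le A\,\bar\nu(I)<\infty,\qquad I\in\T .
$$
The best constants satisfy $\Lambda^{p'}\le C_pA$.
\end{lemma}

We say that $W$ is \emph{$s$-decreasing} if $s=0$, or if for some $\e>0$
\begin{equation}\label{dec}
\frac{W(K)}{|K|^s}\le C\Big(\frac{|K|}{|J|}\Big)^\e\,\frac{W(J)}{|J|^s},\qquad K\subset J.
\end{equation}

\begin{lemma}\label{tree}
\begin{enumerate}
\item[(a)] Let $\mathcal B\subset\T$, and suppose that
$$
\bar\nu(I)+\sum_{J\in\mathcal B,\,J\subset I}W(J)\le CW(I),\qquad I\in\mathcal B.
$$
Then $\|\HH\phi\|_\nu\le C\|\phi\|_W$ for $\phi$ supported in $\mathcal B$. If $p\le1$, the bound for $\bar\nu(I)$ is enough.
\item[(b)] If $(\nu,W)$ is a Hardy pair and $W$ is $s$-decreasing, then $\|\HH\phi\|_{\nu,s}\le C\|\phi\|_{W,s}$.
\item[(c)] If $W_1(J)=|J|^pW(J)$ is $s$-decreasing and $\sum_{J\subset I}W_1(J)\le CW_1(I)$ for all $I$, then $\HH^\flat$ is bounded in the norm $\|\cdot\|_{W,s}$. This holds for $W=V$.
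\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $p\le1$ use $(\HH\phi)^p\le\HH(\phi^p)$. For $p>1$ let $\nu_1=\nu+W\one_{\mathcal B}$. Since $\bar\nu_1\le CW$ on $\mathcal B$, we have for every $I$
$$
\sum_{J\in\mathcal B,\,J\subset I}\bar\nu_1(J)^{p'}W(J)^{1-p'}\le C\sum_{J\in\mathcal B,\,J\subset I}W(J)\le C\bar\nu_1(I).
$$
Apply Lemma \ref{ars} to $\nu_1$, with $W$ replaced by $\infty$ outside $\mathcal B$.

(b) Let $\phi\ge0$ and $\|\phi\|_{W,s}=1$, and fix $I$. The part of $\phi$ carried by the subarcs of $I$ is handled by the Hardy inequality. The rest contributes, on the subarcs of $I$, the constant
$$
\sum_{J\supsetneq I}\phi(J)\le\sum_{J\supset I}\big(|J|^s/W(J)\big)^{1/p}\le C\big(|I|^s/W(I)\big)^{1/p}.
$$
It remains to note that $\bar\nu(I)\le CW(I)$ for a Hardy pair.

(c) We have $\HH^\flat\phi(K)=|K|\,\HH(\phi/|\cdot|)(K)$, so we may apply (a) and (b) to the pair $(W_1,W_1)$. For $W=V$ the hypotheses hold because $p+\gamma>1$ and $p+\gamma-s>0$.
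\end{proof}

To a Bloch function $g$ we attach the following functions on $\T$:
\begin{equation}\label{data}
u=\Re g,\qquad W=e^{pu}V,\qquad\mu=(\nabla g)^pV,\qquad\nu=e^{pu}\mu .
\end{equation}

\begin{lemma}\label{res}
Let $g$ be a Bloch function. The map $F\mapsto(1-J_g)(e^gF)$ is a bijection of $H(D)$, and
$$
\|(1-J_g)(e^gF)\|_X\approx|F(0)|+\|\nabla F\|_{W,s}.
$$
If $J_g$ is bounded on $X$, then $1\notin\sigma(J_g|X)$ if and only if
\begin{equation}\label{R}
\|e^gF\|_X\le C\big(|F(0)|+\|\nabla F\|_{W,s}\big),\qquad F\in H(D).
\end{equation}
Moreover, if $h=f-J_gf$, then
\begin{equation}\label{point}
f^*\le C\,\HH_u\big(\nabla h+|h(0)|\one_{\{o\}}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $f=e^gF$ and $h=f-J_gf$, then $h(0)=e^{g(0)}F(0)$ and $h'=e^gF'$. Hence $\nabla h\approx e^u\nabla F$. This gives the first assertions, and \eqref{point} is \eqref{chain} applied to $F$.
\end{proof}

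Since $\lambda-J_g=\lambda(1-J_{g/\lambda})$, it will be enough to consider $\lambda=1$. We shall often use that $1\notin\sigma(J_g|X)$ implies $1\notin\sigma(J_{(1+\e)g}|X)$ for small $\e>0$.

\section{The spectrum of $J_g$ on $F(p,p-2,s)$}

In this section we deal with the M\"obius invariant spaces with $s>0$, and with the elementary case $\alpha<1$.

\begin{theorem}\label{mob}
Let $J_g$ be bounded on $X$.
\begin{enumerate}
\item[(i)] If $\alpha<1$, then $\sigma(J_g|X)=\{0\}$.
\item[(ii)] If $\alpha=1$, $s>0$ and $\lambda\ne0$, then $\lambda\notin\sigma(J_g|X)$ if and only if $\beta(\Re(g/\lambda))<1$.
\end{enumerate}
\end{theorem}

\noindent\textit{Remark.} The condition in (ii) does not involve $p$ or $s$. Thus an operator $J_g$ that is bounded on $BMOA$, or on $Q_s$ with $s>0$, has the same spectrum there as on the Bloch space.

\begin{proof}
Let $\lambda=1$. (i) Every $h\in X$ satisfies $|h'(z)|\le C\|h\|_X(1-|z|)^{-\alpha}$. In particular $g=g(0)+J_g1$ is bounded. For $h\in X$, the solution of $f-J_gf=h$ is bounded by \eqref{point}. Then $\nabla(J_gf)\le\|f\|_\infty\nabla g$, and so $f=h+J_gf\in X$.

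(ii) By \cite[Theorem 5.1]{pz}, the boundedness of $J_g$ means that $|g'|^p(1-|z|^2)^{p+s-2}dA$ is a logarithmic Carleson measure. In our notation,
\begin{equation}\label{log}
\bar\mu(I)\le C|I|^sG(I)^{-p},\qquad\text{and hence}\qquad\nabla g\le C/G .
\end{equation}

Suppose that $1\notin\sigma(J_g|X)$. Fix $I$ and let $L(z)=\log\frac{2e}{1-\bar z_Iz}$. Join $z_I$ to $z_K$ by two radial segments and a circular arc whose distance from $\partial D$ is comparable to $d(I,K)$. By \eqref{log} there is an integer $N$, independent of $I$ and $K$, such that
$$
e^{|u(K)-u(I)|}\le C\Big(\frac{G(I)G(K)}{|L(z_K)|^2}\Big)^N .
$$
Let $F=(L/G(I))^{N+1}$, and choose $0<b<1$ with $pb+s>1$. Since $G(K)/|L(z_K)|\le C\log(2d(I,K)/|K|)$, we obtain
$$
|F(0)|\le C\frac{e^{u(I)}}{G(I)},\qquad e^{u(K)}\nabla F(K)\le C\frac{e^{u(I)}}{G(I)}\Big(\frac{|K|}{d(I,K)}\Big)^b .
$$
The sum of $(|K|/d(I,K))^{pb}|K|^s$ over the $n$-th generation below an arc $P$ is at most $C|P|^s2^{-ns}\sum_{j\le2^n}j^{-pb}$, which is summable in $n$. So \eqref{R} gives $\|e^gF\|_X\le Ce^{u(I)}/G(I)$. As $|F|\ge c$ on $S(I)$, it follows from \eqref{growth} that
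$$
e^{u(J)-u(I)}\le CG(J)/G(I),\qquad J\subset I.
$$
Thus $\beta(u)\le1$. The same argument for $(1+\e)g$ shows that $\beta(u)<1$.

Now suppose that $\beta(u)<a<1$. Let $f\in X$ and $h=f-J_gf$. By \eqref{point} and \eqref{growth},
$$
f^*(K)\le C\|h\|_X\sum_{j=1}^{G(K)}\big(G(K)/j\big)^a\le CG(K)\|h\|_X .
$$
Therefore $\nabla f\le\nabla h+f^*\nabla g\le C\|h\|_X$. Fix $I$ and $n\ge1$. Let $\phi_j(K)=\nabla f(J)$ if $K\subset J\subset I$ and $G(J)=j$, and let $\phi_j(K)=0$ if there is no such $J$. By \eqref{chain},
$$
f^*(K)\le C(G(I)+n)\|h\|_X+C\sum_{j>n}\phi_j(K),\qquad K\subset I .
$$
By \eqref{log}, $\|\phi_j\|_\mu\le a_j/j$ with $\sum_ja_j^p\le C|I|^s\|f\|_X^p$. We sum over $j>n$, using the inequalities of Minkowski and H\"older if $p>1$ and the subadditivity of $t^p$ if $p\le1$. This gives
$$
\|J_gf\|_X\le Cn\|h\|_X+\e_n\|f\|_X,\qquad\e_n\to0 .
$$
Taking $n$ large, we see that $1-J_g$ is bounded below. The same is true of $t-J_g$ for every $t\ge1$, since $\beta(u/t)<1$. So the half-line $[1,\infty)$ contains no boundary point of the spectrum, and hence it does not meet the spectrum.
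\end{proof}

\section{The spectrum of $J_g$ on Dirichlet spaces and on $F(p,p\alpha-2,s)$ with $\alpha>1$}

In this section we assume that $\alpha>1$, or that $\alpha=1$ and $s=0$, and we exclude the case \eqref{exc}. The space $Y$ is itself of this kind, with $s=0$, so everything proved for $X$ applies to $Y$.

\begin{theorem}\label{main}
Let $J_g$ be bounded on $X$, let $\lambda\ne0$, and let $u=\Re(g/\lambda)$. Then $J_g$ is bounded on $Y$, and the following hold.
\begin{enumerate}
\item[(i)] $\lambda\notin\sigma(J_g|Y)$ if and only if $\kappa(u)<1$.
\item[(ii)] If $p>1$ and $\gamma<1$, the conditions in (i) are equivalent to
$$
\sum_{J\subset I}M(J)^{p'}\big(e^{pu(J)}|J|^\gamma\big)^{1-p'}\le CM(I)<\infty,\qquad I\in\T,
$$
where $M(I)=\int_{S(I)}|(e^{g/\lambda})'(z)|^p(1-|z|^2)^{p+\gamma-2}dA(z)$.
\item[(iii)] If $s>0$, then $\lambda\notin\sigma(J_g|X)$ if and only if $\kappa(u)<1$ and $\beta(u)<1$.
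\end{enumerate}
\end{theorem}

\noindent\textit{Remark.} For $\gamma>1$, part (i) is another form of the theorem of Aleman and Constantin \cite{ac}. For $\gamma=1<p\le2$ we deduce it from \cite{ap}. For $s>1$ the space $X$ is a growth space, as studied in \cite{ma}. The boundedness of $J_g$ on $Y$ is known from \cite{pz,clzz}, and it also follows from our proof.
\medskip

For large $N$ one has the standard estimate $\|k_I^N\|_X^p\le C|I|^{\gamma-s}$. Testing the boundedness of $J_g$ on these functions gives
\begin{equation}\label{box}
\bar\mu(I)\le C|I|^\gamma .
\end{equation}
In particular $g$ is a Bloch function, and we use the notation \eqref{data}. In the next three results we assume that $J_g$ is bounded on $X$ and that $1\notin\sigma(J_g|X)$. The first of them localizes the resolvent by high powers of $k_I$, in the spirit of \cite{ac}.

\begin{lemma}\label{loc}
For every integer $N\ge1$ there are $\e,C>0$ with the following property. If $f\in X$, $h=f-J_gf$, $f_I=fk_I^N$ and $\Gamma=\{K:|K|\ge\e\,d(I,K)\}$, then
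$$
\|f_I\|_X^p\le C\big\|(k_I^*)^N\nabla h\big\|_{V,s}^p+C\sum_{K\in\Gamma}f_I^*(K)^p|K|^{\gamma-s}.
$$
\end{lemma}

\begin{proof}
By \eqref{chain}, $|K|f^*(K)\le C\HH^\flat(\nabla f+|f(0)|\one_{\{o\}})(K)$. So Lemma \ref{tree}(c) shows that functions with bounded derivative multiply $X$, and $f_I\in X$. The derivative of $f_I-J_gf_I$ is $h'k_I^N+f(k_I^N)'$. Since $1-J_g$ is invertible,
\begin{equation}\label{loc1}
\|f_I\|_X\le C\big(|f_I(0)|+\|(k_I^*)^N\nabla h\|_{V,s}+\|b\|_{V,s}\big),\qquad b(K)=\frac{|K|f_I^*(K)}{d(I,K)}.
\end{equation}
Let $\e$ be small, so that $o\in\Gamma$. On $\Gamma$ we use $b\le f_I^*$. If $K\notin\Gamma$, let $P$ be the smallest arc of $\Gamma$ containing $K$. For $K\subset J\subsetneq P$ we have $|z_K-z_J|\le C|J|\le C\e\,d(I,J)$, and so $d(I,K)\ge d(I,J)/2\ge|J|/(2\e)$. Also
$$
f_I^*(K)\le f_I^*(P)+C\sum_{K\subset J\subsetneq P}\nabla f_I(J).
$$
Thus $b\le C\HH^\flat(\e\nabla f_I+f_I^*\one_\Gamma)$, with $C$ independent of $\e$. By Lemma \ref{tree}(c),
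$$
\|b\|_{V,s}\le C\e\|f_I\|_X+C\|f_I^*\one_\Gamma\|_{V,s}.
$$
For small $\e$ the first term is absorbed by the left side of \eqref{loc1}.
\end{proof}

Note that, for each $j\ge0$, the family $\Gamma$ contains a bounded number of arcs with $2^j|I|\le d(I,K)<2^{j+1}|I|$, and that these have length comparable to $2^j|I|$.

\begin{coro}\label{nec}
For all $I\in\T$ we have
\begin{enumerate}
\item[(a)] $\bar\nu(I)\le CW(I)$;
\item[(b)] $\sum_{J\subset I}|J|^pW(J)\le C|I|^pW(I)$;
\item[(c)] $\sum_{J\subset I}W(J)\le CW(I)$, if $\gamma>1$.
\end{enumerate}
If $s>0$, then $\beta(u)<1$, and so $W$ is $s$-decreasing.
\end{coro}

\begin{proof}
By \eqref{R}, $e^g\in X$. Apply Lemma \ref{loc} to $f=e^g$, for which $h$ is constant. If $N$ is large, \eqref{bloch} shows that the sum over $\Gamma$ is dominated by a geometric series, and we get
$$
\|f_I\|_X^p\le CW(I)|I|^{-s}.
$$
For $K\subset I$ we have $|f_I|\approx e^{u(K)}$ on $Q(K)$. So (a) follows from $\|J_gf_I\|_X\le C\|f_I\|_X$.

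Let $\phi=\nabla f_I\,\one_{\{K\subset I\}}+e^{u(I)}\one_{\{I\}}$. Then $\|\phi\|_V^p\le CW(I)$, and for $J\subset I$ we have, by \eqref{chain},
$$
e^{u(J)}\le C\HH\phi(J)\le C\frac{|I|}{|J|}\HH^\flat\phi(J).
$$
Now (b) follows from Lemma \ref{tree}(c). If $\gamma>1$, then $(V,V)$ is a Hardy pair by Lemma \ref{tree}(a), and (c) follows.

If $s>0$, then \eqref{growth} gives $e^{u(J)}\le CG(J)\|f_I\|_X\le Ce^{u(I)}G(J)/G(I)$ for $J\subset I$. Thus $\beta(u)\le1$, and passing to $(1+\e)g$ we get $\beta(u)<1$. Since $W(J)|J|^{-s}=(e^{u(J)}/G(J))^p$, this implies \eqref{dec}.
\end{proof}

We come to the main step.

\begin{propo}\label{key}
If $p\le1$ or $\gamma\ne1$, then $(\nu,W)$ is a Hardy pair.
\end{propo}

\begin{proof}
If $p\le1$ or $\gamma>1$, this follows from Corollary \ref{nec} and Lemma \ref{tree}(a). Let $p>1$ and $\gamma<1$. Let $\rho$ be the restriction of $\nu$ to a finite set of arcs, and let $\Lambda<\infty$ be the best constant for the pair $(\rho,W)$. We must bound $\Lambda$ independently of the finite set.

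\medskip\noindent\textit{Step 1.} We claim that for every $\eta>0$ there is $C_\eta$ such that, for all $I$ and all finitely supported $\phi\ge0$,
\begin{equation}\label{step}
\Big(\sum_{K\subset I}\HH\phi(K)^p\rho(K)\Big)^{1/p}\le C_\eta|I|^{s/p}\|\phi\|_{W,s}+(C_\eta+\eta\Lambda)\|\phi\|_W .
\end{equation}
Let $m$ be a large integer. Call $J$ \emph{flat} if $|J|\le2^{-m}$ and $|u(J)-u(J^{(m)})|\le1$. Suppose that $J\subset I$ is not flat and that $|J|\le2^{-m}|I|$. By \eqref{chain}, one of its first $m$ ancestors $P\subset I$ has $\nabla g(P)\ge c/m$, and then $W(J)\le C_m\nu(P)$. Each $P$ occurs for at most $2^{m+1}$ arcs $J$. The first $m$ generations below $I$ are controlled by \eqref{bloch}. So, by Corollary \ref{nec}(a),
$$
\sum_{J\subset I,\ J\text{ not flat}}W(J)\le C_m\big(W(I)+\bar\nu(I)\big)\le C_mW(I).
$$
By Lemma \ref{tree}(a), the part of $\phi$ carried by the arcs that are not flat contributes at most $C_m\|\phi\|_W$ to \eqref{step}. From now on $\phi$ is supported on flat arcs.

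Let $3P$ be the union of $P$ and its two neighbours of the same length, and put
$$
U\phi(P)=\sum_{J\subset3P,\ |J|\le|P|}\Big(\frac{|J|}{|P|}\Big)^N\phi(J).
$$
At most $3\cdot2^j$ arcs in this sum have length $2^{-j}|P|$, and each arc occurs in this role for at most three $P$. By \eqref{bloch}, these arcs satisfy $W(P)\le C2^{Cj}W(J)$. Hence we can fix $N$, independent of $m$, so that $U$ is bounded in both norms $\|\cdot\|_W$ and $\|\cdot\|_{W,s}$. Given $J$ and $K$, the smallest $P\supset K$ with $J\subset3P$ and $|J|\le|P|$ has $|P|\approx d(J,K)$. Consequently, for every $\xi\ge0$ on $\T$,
\begin{equation}\label{U}
\begin{split}
\sum_J\xi(J)k_J^*(K)^N&\le C\,\HH U\xi(K),\\
\sum_J\xi(J)k_J^*(K)^N\frac{|K|}{d(J,K)}&\le C\,\HH^\flat U\xi(K).
\end{split}
\end{equation}

For a flat arc $J$ and $P=J^{(m)}$, define
$$
\psi_J=k_J\Big(\frac{k_P}{k_P(z_J)}\Big)^N,\qquad\text{and let}\qquad F=\sum_J\phi(J)\psi_J .
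$$
Since $|1-\bar z_Jz|\le C|1-\bar z_Pz|$, we have $|\psi_J(z)|+|1-\bar z_Jz||\psi_J'(z)|\le C_m|k_J(z)|^N$. By \eqref{U}, $|F(0)|\le C_mU\phi(o)$ and $\nabla F\le C_m\HH^\flat U\phi$. Corollary \ref{nec} and Lemma \ref{tree}(c) now give
$$
|F(0)|+\|\nabla F\|_{W,s}\le C_m\|\phi\|_{W,s}.
$$
By \eqref{R} and the boundedness of $J_g$,
\begin{equation}\label{upper}
\sum_{K\subset I}\Big(\inf_{Q(K)}|F|\Big)^p\nu(K)\le C|I|^s\|J_g(e^gF)\|_X^p\le C_m|I|^s\|\phi\|_{W,s}^p .
\end{equation}

Next we estimate $F$ from below, with constants independent of $m$. The quotient $k_P/k_P(z_J)$ is bounded, and
$$
\Big|\frac{k_P(z)}{k_P(z_J)}-1\Big|\le\frac{|z-z_J|}{|1-\bar z_Pz|}\le\frac{|1-\bar z_Jz|}{|P|}.
$$
Hence $|\psi_J-k_J|\le C2^{-m}$ on $D$. Fix $C_0\ge1$ so that $|1-\bar z_Jz|\le C_0|J|$ on $S(J)$. Where $|1-\bar z_Jz|\le C_0|P|$ we have $|k_P(z)|\ge c$, and elsewhere $|k_J(z)|\le2^{-m}$. In both cases
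$$
\Re\psi_J\ge c\,\one_{S(J)}-C2^{-m}|k_P|^N .
$$
Let $\tilde\phi(P)=2^{-m}\sum_{J^{(m)}=P}\phi(J)$. Summing over $J$ and using \eqref{U}, we get
\begin{equation}\label{lower}
\HH\phi(K)\le C\inf_{Q(K)}|F|+C\,\HH U\tilde\phi(K).
\end{equation}
For flat $J$ we have $W(J^{(m)})\le e^p2^{m\gamma}W(J)$. So Jensen's inequality gives
$$
\|\HH U\tilde\phi\|_\rho\le C\Lambda\|\tilde\phi\|_W\le C\Lambda\,2^{-m(1-\gamma)/p}\|\phi\|_W .
$$
As $\gamma<1$, the claim follows from \eqref{upper} and \eqref{lower} on taking $m$ large.

If $s=0$, then \eqref{step} with $I=o$ and $\eta=1/2$ bounds $\Lambda$, and we are done.

\medskip\noindent\textit{Step 2.} Let $s>0$. We remove the norm $\|\cdot\|_{W,s}$ from \eqref{step} by a stopping time argument. (For the weight $V$, a splitting argument with the same purpose is used in \cite{clzz}.) Put
$$
\theta(J)=\Big(\frac{\bar\rho(J)}{W(J)}\Big)^{p'-1},\qquad\mathcal E(I)=\sum_{J\subset I}\theta(J)\bar\rho(J)=\sum_{J\subset I}\theta(J)^pW(J).
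$$
Let $A<\infty$ be the least constant with $\mathcal E\le A\bar\rho$. By Lemma \ref{ars}, $\Lambda\le CA^{1/p'}$.

Let $B>1$. Call $K\subset J$ \emph{heavy for $J$} if $\bar\rho(K)/|K|^s>B\bar\rho(J)/|J|^s$. Call $J$ \emph{regular} if the sum of $\bar\rho(K)$ over the maximal arcs heavy for $J$ is at most $\bar\rho(J)/2$. If $K$ is heavy for $J$, then \eqref{dec} gives
$$
\theta(J)\le CB^{1-p'}(|K|/|J|)^{\e(p'-1)}\theta(K).
$$
Therefore
$$
\sum_{J\subset I,\ J\text{ not regular}}\theta(J)\bar\rho(J)\le2\sum_{J\subset I}\ \sum_{K\text{ heavy for }J}\theta(J)\bar\rho(K)\le CB^{1-p'}\mathcal E(I).
$$
Fix $B$ so large that the right side is at most $\mathcal E(I)/2$.

Let $\mathcal C(J)$ consist of the subarcs of $J$ that are not contained in an arc heavy for $J$, and let $\phi=\theta\one_{\mathcal C(J)}$. For $K\in\mathcal C(J)$ we have $\mathcal E(K)\le A\bar\rho(K)\le AB\bar\rho(J)(|K|/|J|)^s$. Hence
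$$
\|\phi\|_W^p\le A\bar\rho(J),\qquad|J|^s\|\phi\|_{W,s}^p\le AB\bar\rho(J).
$$
By H\"older's inequality and \eqref{step},
\begin{equation}\label{corona}
\sum_{K\in\mathcal C(J)}\theta(K)\bar\rho(K)=\sum_{K\subset J}\HH\phi(K)\rho(K)\le(C_\eta+\eta\Lambda)A^{1/p}\bar\rho(J).
\end{equation}

Given $I$, select the maximal regular arcs contained in $I$. For each selected $J$, select the maximal regular arcs that are contained in an arc heavy for $J$, and continue. By regularity, the sum of $\bar\rho(J)$ over all selected arcs is at most $2\bar\rho(I)$. Every regular $K\subset I$ belongs to $\mathcal C(J)$, where $J$ is the smallest selected arc containing $K$. Summing \eqref{corona}, we get
$$
\mathcal E(I)\le4(C_\eta+\eta\Lambda)A^{1/p}\bar\rho(I).
$$
Thus $\Lambda\le CA^{1/p'}\le4C(C_\eta+\eta\Lambda)$, and a small $\eta$ gives the required bound.
\end{proof}

The last ingredient connects Hardy pairs with capacity.

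\begin{propo}\label{capa}
Let $p\le1$ or $\gamma\ne1$. Let $g$ be a Bloch function for which $(\mu,V)$ is a Hardy pair. If $(\nu,W)$ is a Hardy pair, then $\kappa(u)\le1$. If $\kappa(u)<1$, then $(\nu,W)$ is a Hardy pair.
\end{propo}

\begin{proof}
Observe that $(\nu,W)$ is a Hardy pair exactly when
\begin{equation}\label{Hu}
\|\HH_u\phi\|_\mu\le C\|\phi\|_V .
\end{equation}
For $v$ on $\T$ let $\Delta v(I)=|v(I)-v(\hat I)|$ and $\Delta v(o)=|v(o)|$, so that $|v|\le\HH\Delta v$. By \eqref{chain},
\begin{equation}\label{incr}
|e^{u(I)-u(\hat I)}-1|\le C\nabla g(\hat I).
\end{equation}

Assume \eqref{Hu}. Let $\phi\ge0$ be such that $v=\HH\phi\ge1$ on $E$, and put
$$
\phi_1=e^u\Delta(e^{-u}v),\qquad v_1=\HH_u\phi_1 .
$$
At the root, $\phi_1(o)=v_1(o)=\phi(o)$. For the other arcs \eqref{incr} gives
$$
\phi_1(I)\le\phi(I)+C\nabla g(\hat I)v(\hat I),\qquad\Delta v_1(I)\le\phi_1(I)+C\nabla g(\hat I)v_1(\hat I).
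$$
Using \eqref{Hu} and then the Hardy pair $(\mu,V)$, we get $\|\Delta v_1\|_V\le C\|\phi_1\|_V\le C\|\phi\|_V$. If $J\subset I$, then
$$
e^{-u(J)}v_1(J)\ge\HH\Delta(e^{-u}v)(I)\ge e^{-u(I)}v(I).
$$
So $\HH\Delta v_1\ge v_1\ge e^t$ on $E_t$, and $\cp(E_t)\le Ce^{-pt}\|\phi\|_V^p$. This proves $\kappa(u)\le1$.

Now let $\kappa(u)<a<1$, $\phi\ge0$ and $v=\HH\phi$. We use Maz'ya's truncation argument \cite{mz}. For $k\in\mathbb Z$, the function $w_k=\min((v-e^{k-1})_+,\,e^k-e^{k-1})$ is at least $ce^k$ on $\{v\ge e^k\}$. Moreover $\sum_k(\Delta w_k)^p\le C\phi^p$, also for $p<1$, because the levels increase geometrically. Hence
$$
\sum_ke^{kp}\cp(\{v\ge e^k\})\le C\|\phi\|_V^p .
$$
For $j\ge0$ let $v^{(j)}(K)$ be the largest value of $v(J)$ over the arcs $J\supset K$ with $u(K)\ge u(J)+j$, and $0$ if there is no such arc. Grouping the terms of $\HH_u\phi(K)$ by the size of $u(K)-u(J)$, we get
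$$
\HH_u\phi\le\sum_{j\ge0}e^{j+1}v^{(j)} .
$$
We have $\{v^{(j)}\ge e^k\}=\{v\ge e^k\}_j$. Also $\sum_{K\in E}\mu(K)\le C\cp(E)$ for every $E$, since $(\mu,V)$ is a Hardy pair. Therefore
$$
\|v^{(j)}\|_\mu^p\le C\sum_ke^{kp}\cp(\{v\ge e^k\}_j)\le Ce^{-pj/a}\|\phi\|_V^p .
$$
As $a<1$, we can sum over $j$ and obtain \eqref{Hu}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\lambda=1$. We first prove everything except the sufficiency in (iii).

Suppose that $p\le1$ or $\gamma\ne1$. For small $t>0$ we have $1\notin\sigma(J_{\pm tg}|X)$. By Proposition \ref{key}, \eqref{Hu} holds with $\pm tu$ in place of $u$. Since $\HH\le\HH_{tu}+\HH_{-tu}$ on nonnegative functions, $(\mu,V)$ is a Hardy pair. By \eqref{chain}, $J_g$ is bounded on $Y$.

If $1\notin\sigma(J_g|X)$ or $1\notin\sigma(J_g|Y)$, then Propositions \ref{key} and \ref{capa}, applied to $(1+\e)g$, give $\kappa(u)<1$. If $\kappa(u)<1$, then $(\nu,W)$ is a Hardy pair. So is $(\nu_0,W)$, where
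$$
\nu_0(K)=\int_{Q(K)}|(e^g)'(z)|^p(1-|z|^2)^{p+\gamma-2}dA(z)\le C\nu(K).
$$
Finally, if $(\nu_0,W)$ is a Hardy pair, then \eqref{chain} gives
$$
\|J_g(e^gF)\|_Y\le C\|F^*\|_{\nu_0}\le C\big(|F(0)|+\|\nabla F\|_W\big),
$$
and $1\notin\sigma(J_g|Y)$ by Lemma \ref{res}. This proves (i). It also proves (ii), by Lemma \ref{ars}, because $\bar\nu_0=M$. Together with Corollary \ref{nec} it gives the necessity in (iii).

Suppose now that $\gamma=1<p\le2$, so that $Y=D^p_{p-1}\subset H^p$. By \eqref{box} and Carleson's theorem, $J_g$ maps $H^p$ boundedly into $Y$, and hence $g\in BMOA$. The equation $f-J_gf=h$ can be written both as $f=h+J_gf$ and as $(1-J_g)(f-h)=J_gh$. It follows that $1-J_g$ is invertible on $Y$ if and only if it is invertible on $H^p$. By \cite[Theorem C]{ap}, this happens if and only if $e^g\in H^p$ and $|e^g|^p$ is an $A_\infty$ weight on $\partial D$. The function $e^g$ is outer, and $u(I)$ differs from the mean of $\Re g$ over $I$ by a bounded amount. So the condition is
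\begin{equation}\label{Ainf}
\int_I|e^{g(\zeta)}|^p\,|d\zeta|\le Ce^{pu(I)}|I|,\qquad I\in\T .
\end{equation}

We check that \eqref{Ainf} is equivalent to $\kappa(u)<1$. If $\kappa(u)<1$, the choice $E=\{I\}$ gives \eqref{Ainf}, since $u(J)\to\Re g(\zeta)$ as $J$ shrinks to almost any point $\zeta$. Conversely, \eqref{Ainf} and the reverse H\"older inequality give \eqref{Ainf} with some exponent $r>p$. By Jensen's inequality, $\cp(\{I\}_t)\le Ce^{-rt}|I|$. Let $I_0$ be a maximal arc of a set $E$. For $k\in\mathbb Z$ consider the maximal arcs $I\subset I_0$ with $k\le u(I)-u(I_0)<k+1$. By the John--Nirenberg theorem their total length is at most $Ce^{-c|k|}|I_0|$. For $t\ge1$, each arc of $E_t$ inside $I_0$ belongs to $\{I\}_{t-1}$ for one of these arcs $I$. Summing over $k$ and $I_0$ gives $\cp(E_t)\le Ce^{-rt}\cp(E)$. This proves (i).

If $s>0$ and $1\notin\sigma(J_g|X)$, then $\beta(u)<1$ by Corollary \ref{nec}. For $d(I,K)\approx2^j|I|$ we have
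$$
\nabla(e^gk_I^N)(K)^pV(K)\le C2^{-jNp}\Big(\nu(K)+\frac{|K|^p}{(2^j|I|)^p}W(K)\Big).
$$
These arcs $K$ lie in a bounded number of dyadic arcs of length comparable to $2^j|I|$. So parts (a) and (b) of Corollary \ref{nec}, together with \eqref{bloch}, give $\|e^gk_I^N\|_Y^p\le CW(I)$ for large $N$. Since $Y\subset H^p$, \eqref{Ainf} follows, and $\kappa(u)<1$.

It remains to prove the sufficiency in (iii), in all cases. Let $\kappa(u)<1$ and $\beta(u)<a<1$, and take $h\in X$ of norm one. By (i) there is $f\in Y$ with $f-J_gf=h$. By \eqref{point} and \eqref{growth},
$$
f^*(K)\le C\sum_{J\supset K}\big(G(K)/G(J)\big)^aG(J)\le CG(K).
$$
Thus $f^*(K)^p|K|^\gamma\le C|K|^s$. Lemma \ref{loc}, applied in the space $Y$ with $Np>s$, gives
$$
\|fk_I^N\|_Y^p\le C\sum_{j\ge0}2^{-jNp}(2^j|I|)^s\le C|I|^s .
$$
Therefore
$$
\sum_{K\subset I}\nabla(J_gf)(K)^pV(K)\le C\|J_g(fk_I^N)\|_Y^p\le C|I|^s .
$$
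So $J_gf\in X$, and $f=h+J_gf\in X$. \hfill$\square$

\section{The shape of the spectrum}

We now use \eqref{formula} to find all sets that are spectra of Riemann-Stieltjes operators.

\begin{theorem}\label{shape}
Let $\alpha\ge1$, and exclude the case \eqref{exc}. A set is the spectrum of a bounded operator $J_g$ on $X$ if and only if it equals
$$
\bigcup_{w\in\mathcal K}\{\lambda:\ |\lambda-w/2|\le|w|/2\}
$$
for some compact convex set $\mathcal K\subset\mathbb C$ containing $0$.
\end{theorem}

\begin{proof}
The functionals $\beta$ and $\kappa$ are positively homogeneous and subadditive. For $\kappa$ this holds because $\cp$ is subadditive, and because an increase of $u_1+u_2$ by $t_1+t_2$ forces an increase of $u_1$ by $t_1$ or of $u_2$ by $t_2$. If $J_g$ is bounded, then $\tau(\Re(\zeta g))$ is finite for all $\zeta\in\mathbb C$, by \eqref{formula}. So it is a nonnegative sublinear function of $\zeta$, and there is a compact convex set $\mathcal K\ni0$ with
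\begin{equation}\label{supp}
\tau(\Re(\zeta g))=\max_{w\in\mathcal K}\Re(\zeta w).
\end{equation}
Since $\Re(w/\lambda)\ge1$ means $|\lambda-w/2|\le|w|/2$, the spectrum has the stated form.

Conversely, given $\mathcal K$, we construct $g$ satisfying \eqref{supp}. Define a model symbol $\ell$ and functions $\Omega$, $\delta$ on $\T$ as follows:
$$
\begin{array}{llll}
\ell=(\alpha-1)\log\frac1{1-z},&\Omega=G,&\delta=1,&\text{if }\alpha>1,\\[3pt]
\ell=\log\log\frac{2e}{1-z},&\Omega=G,&\delta=1/G,&\text{if }\alpha=1,\ s>0,\\[3pt]
\ell=\frac1{p'}\log\log\frac{2e}{1-z},&\Omega=G^{1/p'},&\delta=1/G,&\text{if }\alpha=1,\ s=0.
\end{array}
$$
Let $\mathcal G$ consist of the dyadic arcs whose closure contains the point $1$. Let $P_K$ be the smallest arc of $\mathcal G$ containing $K$, and put $v(K)=\log\Omega(P_K)$. Then $\operatorname{Im}\ell$ is bounded, and
$$
\ell(z_K)=v(K)+O(1),\qquad\nabla\ell(K)\le C\delta(P_K)|K|/|P_K| .
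$$
By \eqref{chain}, $\nabla(J_\ell f)\le C\HH^\flat(\nabla f+\delta f^*\one_{\mathcal G})$. Moreover $\|\delta f^*\one_{\mathcal G}\|_{V,s}\le C\|f\|_X$. For $s>0$ this follows from \eqref{growth}, and for $s=0$ from Hardy's inequality for sequences, applied along the two chains that form $\mathcal G$. So $J_\ell$ is bounded on $X$.

We claim that $\tau(v)\le1$. The function $v$ is nondecreasing along $\T$, and if $v(J)>v(I)$ with $J\subset I$, then $I\in\mathcal G$. This gives $\beta(v)\le1$ when $s>0$. In the cases where $\kappa$ is used, \eqref{cap} gives $\cp(\{I\})\approx|I|^s\Omega(I)^{-p}$, and this is also true for $\gamma=1$. Let $t>0$, and let $I$ be a largest arc of $E\cap\mathcal G$; if there is none, $E_t$ is empty. The arcs of $E_t$ lie in at most two arcs $P$ with $\Omega(P)\ge e^t\Omega(I)$. So $\cp(E_t)\le Ce^{-pt}\cp(E)$, and the claim follows.

Choose a sequence $w_n\in\mathcal K$ all of whose tails are dense in $\mathcal K$. Let $b=w_n$ on $[n^2,(n+1)^2)$ for $n\ge0$, and let $b=0$ on $(-\infty,0)$. Let $\Phi$ be an entire function with
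$$
\Phi'(\xi)=\pi^{-1/2}\int_{\mathbb R}b(x)e^{-(\xi-x)^2}dx .
$$
In every horizontal strip $\Phi'$ is bounded and $\Phi(x+iy)=\int_0^xb+O(1)$. Put $g=\Phi\circ\ell$. Then $|g'|\le C|\ell'|$, so $J_g$ is bounded on $X$, and
$$
g(z_J)-g(z_I)=\int_{v(I)}^{v(J)}b(x)\,dx+O(1),\qquad J\subset I .
$$
Let $u=\Re(\zeta g)$ and $a_0=\max_{\mathcal K}\Re(\zeta w)$. Then $u(J)-u(I)\le a_0(v(J)-v(I))+C$, so that $\tau(u)\le a_0$.

If $a>\tau(u)$, then $u(J)-u(I)\le a\log(\Omega(J)/\Omega(I))+C$ for $J\subset I$. For $s>0$ this is the definition of $\beta$, and for $s=0$ it follows by taking $E=\{I\}$. Choose $J\subset I$ in $\mathcal G$ with $v(I)=n^2+O(1)$ and $v(J)=(n+1)^2+O(1)$. Letting $n\to\infty$, we get $a\ge\limsup_n\Re(\zeta w_n)=a_0$. Hence \eqref{supp} holds.
\end{proof}

\noindent\textit{Remark.} On Hardy and Bergman spaces, Limani and Malman \cite{lm} used the logarithmic convexity of the weight classes to show that the spectrum is star-shaped, and that it does not change when a quasinilpotent $J_h$ is added to $J_g$. By the subadditivity of $\tau$, both facts hold on the spaces of Theorem \ref{shape}. Note also that $X$ and $Y$ can give different spectra. For $\alpha>1$ and $g=\log\frac1{1-z}$, the computation above gives the disk with diameter $[0,1/(\alpha-1)]$ on $X$, and the disk with diameter $[0,p/\gamma]$ on $Y$.

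\section{Toeplitz operators on weighted Dirichlet spaces}

Let $\mathbf P$ be the Riesz projection, and let $T_af=\mathbf P(af)$ for $a\in L^\infty(\partial D)$. For analytic $a$ this is the multiplication operator. The classical theorem of Widom and Devinatz, together with its extensions to $1<p<\infty$ (see \cite{bs}), says that $T_a$ is invertible on $H^p$ if and only if $a=\overline{\psi h}/h$, where $\psi$ is invertible in $H^\infty$, $h$ is outer and $|h|^p$ is an $A_p$ weight. We prove the corresponding theorem for $Y=D^p_{p+\gamma-2}$, where
$$
1<p<\infty,\qquad0<\gamma<1 .
$$
This is the analytic Besov space of smoothness $(1-\gamma)/p$, and it is contained in $H^p$. Define $\gamma'$ by $\gamma/p+\gamma'/p'=1$, so that $1<\gamma'<p'$.

\begin{theorem}\label{toep}
Let $a\in L^\infty(\partial D)$, and let $T_a$ be bounded on $Y$. Then $T_a$ is invertible on $Y$ if and only if
$$
a=\overline{\psi e^g}/e^g\qquad\text{almost everywhere on }\partial D,
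$$
where $\psi$ is invertible in $H^\infty$, $J_g$ is bounded on $Y$, and
$$
\kappa_{p,\gamma}(\Re g)<1,\qquad\kappa_{p',\gamma'}(-\Re g)<1 .
$$
Moreover, $T_a$ is Fredholm of index $n$ if and only if $z^na$ has such a representation.
\end{theorem}

Let $Y'=D^{p'}_{p'+\gamma'-2}$. This is the Bergman space with exponent $p'$ and weight $(1-|z|^2)^{\gamma'-2}$, and $J_g$ is bounded on it for every Bloch function $g$. For such $g$, the condition $\kappa_{p',\gamma'}(-u)<1$ is equivalent to
\begin{equation}\label{dual}
\sum_{J\subset I}e^{-p'u(J)}|J|^{\gamma'}\le Ce^{-p'u(I)}|I|^{\gamma'},\qquad I\in\T .
\end{equation}
Indeed, by Theorem \ref{main} it means that $1\notin\sigma(J_{-g}|Y')$, and this implies \eqref{dual} by Corollary \ref{nec}(c). Conversely, \eqref{dual} and Lemma \ref{tree}(a) show that the pair $(\nu,W)$ attached to $-g$ and $Y'$ is a Hardy pair. As in the proof of Theorem \ref{main}, this gives $1\notin\sigma(J_{-g}|Y')$.

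Let $c_w(z)=(1-\bar wz)^{-1}$, and let $Y_g$ be the space of $F\in H(D)$ with $|F(0)|+\|\nabla F\|_W<\infty$. We write the Cauchy pairing as
$$
\langle F,\Phi\rangle=F(0)\overline{\Phi(0)}+\int_DF'(z)\,\overline{\Big(\frac{\Phi(z)-\Phi(0)}{z}\Big)}\,dA(z),
$$
so that $\langle F,c_z\rangle=F(z)$ and $\langle c_w,\Phi\rangle=\overline{\Phi(w)}$. Under this pairing $Y'$ is the dual of $Y$.

\begin{lemma}\label{iso}
Let $g$ be a Bloch function satisfying \eqref{dual} and the inequality in Corollary \ref{nec}(b). Let $m\in H(D)$ satisfy $|m|\approx|e^g|$. Then the kernels $c_w$ span a dense subspace of $Y_g$, and there is an isomorphism $R:Y_g\to Y$ with $Rc_w=\overline{m(w)}c_w$.
\end{lemma}

\begin{proof}
Let $\omega=|e^g|^p(1-|z|^2)^{p+\gamma-2}$ and $\omega'=\omega^{1-p'}=|e^g|^{-p'}(1-|z|^2)^{\gamma'-2}$. The hypotheses give
$$
\Big(\int_{S(I)}\omega\,dA\Big)^{1/p}\Big(\int_{S(I)}\omega'\,dA\Big)^{1/p'}\le C|I|^2
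$$
for dyadic arcs, and by \eqref{bloch} for all arcs. By the B\'ekoll\'e--Bonami theorem \cite{bb}, the Bergman projection is bounded on $L^p(\omega\,dA)$. So the weighted Bergman spaces $A^p(\omega)$ and $A^{p'}(\omega')$ are dual to each other under the area pairing. Since $F\in Y_g$ means $F'\in A^p(\omega)$, the spaces $Y_g$ and $A^{p'}(\omega')$ are dual to each other under the Cauchy pairing. This proves the density. Multiplication by $m$ is an isomorphism of $Y'$ onto $A^{p'}(\omega')$, and we take $R$ to be its adjoint.
\end{proof}

\subsection{Proof of Theorem \ref{toep}}
If $h,m\in H^p$ and $ah=\bar m$, then
\begin{equation}\label{ker}
T_a(hc_w)=\overline{m(w)}\,c_w,\qquad w\in D .
\end{equation}

Suppose that $a$ has the stated form, and let $h=e^g$ and $m=\psi h$. By Theorem \ref{main}, $1\notin\sigma(J_g|Y)$. By Lemma \ref{res}, multiplication by $h$ is an isomorphism $M_h:Y_g\to Y$. By Corollary \ref{nec} and \eqref{dual}, Lemma \ref{iso} applies, and \eqref{ker} shows that $T_aM_h=R$. Hence $T_a$ is invertible.

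Conversely, let $T_a$ be invertible, and put $h=T_a^{-1}1$. Then $ah=\bar m$ with $m\in H^p$ and $m(0)=1$. Since $hc_w\in Y$, it follows from \eqref{ker} that $m$ has no zeros and that
\begin{equation}\label{inv}
T_a^{-1}c_w=hc_w/\overline{m(w)},\qquad(T_a^{-1})^*c_z=\overline{h(z)}\,c_z/m .
\end{equation}
The second formula comes from pairing the first with $c_z$.

We show that $h$ is outer. Write $h=\Theta h_1$ with $\Theta$ inner. The operator $T_{\bar\Theta}$ is bounded on $Y$, being the adjoint of multiplication by $\Theta$ on $Y'$. So $h_1=T_{\bar\Theta}h\in Y$, and $T_ah_1=\mathbf P(\overline{m\Theta})=\overline{\Theta(0)}$. Thus $h_1=\overline{\Theta(0)}h$, and $\Theta$ is constant. It follows that $|m|\le\|a\|_\infty|h|$ in $D$.

We have $\|c_w\|_Y\approx(1-|w|)^{\gamma/p-1}$. So \eqref{inv} and \eqref{growth}, applied to $hc_w$ at the point $w$, give
$$
|h(w)|+(1-|w|)|h'(w)|\le C|m(w)| .
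$$
Hence $h=e^g$ with $g$ a Bloch function, and $\psi=m/h$ is invertible in $H^\infty$.

The first formula in \eqref{inv} now gives $\|e^gk_I\|_Y^p\le CW(I)$. As in the proof of Corollary \ref{nec}, this implies the inequality in part (b) of that corollary. Since $\gamma'<p'$, we have $\|k_I\|_{Y'}^{p'}\approx|I|^{\gamma'}$, and so the second formula in \eqref{inv} gives \eqref{dual}. Lemma \ref{iso} therefore applies. The isomorphism $T_a^{-1}R:Y_g\to Y$ sends $c_w$ to $hc_w$, so it equals $M_h$. By Lemma \ref{res}, $(1-J_g)M_h$ is also an isomorphism of $Y_g$ onto $Y$. Thus $1-J_g$ is bounded and invertible on $Y$, and $\kappa_{p,\gamma}(u)<1$ by Theorem \ref{main}. The other condition is \eqref{dual}.

Finally, $T_{z^na}$ equals $T_aT_z^n$ for $n\ge0$ and $T_{\bar z}^{|n|}T_a$ for $n<0$. So $T_a$ is Fredholm of index $n$ exactly when $T_{z^na}$ is Fredholm of index $0$. It remains to see that a Fredholm operator $T_a$ of index $0$ is injective, which is a form of Coburn's lemma. Suppose that $T_af=0$ with $f\ne0$. Then $af=\overline{zm}$ with $0\ne m\in H^p$. Among the functions $T_a(z^kf)=\mathbf P(z^{k-1}\bar m)$, $k\ge1$, there are polynomials of every degree. So $T_a$ has dense range, and therefore positive index, a contradiction. \hfill$\square$

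\medskip
\noindent\textit{Remark.} For $\gamma=1$ the two conditions of Theorem \ref{toep} say that $|e^g|^p$ and $|e^g|^{-p'}$ are $A_\infty$ weights, which is the $A_p$ condition of the Hardy space theorem. Our proof of necessity uses $\gamma>0$. For spectra of Toeplitz operators on the unweighted Dirichlet space, see \cite{td}.

\section{An open question}

The spectrum remains undetermined in the case \eqref{exc}, whose basic example is $D^p_{p-1}$ with $p>2$. Lemma \ref{res} and the proofs of Lemma \ref{loc} and Corollary \ref{nec} are valid there. However, the gain $2^{-m(1-\gamma)/p}$ in the proof of Proposition \ref{key} disappears. A positive tree inequality should not be expected to give the answer, because the characterization of Carleson measures for this space in \cite{hz} contains a condition with cancellation. Is the resolvent set of $J_g$ described by the two conditions of \cite{hz}, taken with the weight $|e^{g/\lambda}|^p$? Does Theorem \ref{shape} hold in this case?

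\end{document}
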